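\documentclass{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ucp}{\xrightarrow{ucp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the central limit theorem for the pre-averaged
Hayashi-Yoshida estimator with random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
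\maketitle

\begin{abstract}
Koike proved a stable central limit theorem for the pre-averaged Hayashi-Yoshida estimator of the covariation of two continuous semimartingales, observed with noise at nonsynchronous random times. We give a short proof of this theorem. The estimator is written as one bilinear form with a deterministic kernel. One law of large numbers then yields the asymptotic variance, the negligibility of the drift and, after a change of measure, the stability of the convergence. The proof needs no H\"older-type condition on the coefficients. When the noise has no endogenous part, it needs no predictability of the sampling times either.
\end{abstract}

\section{Introduction}\label{intro}

High-frequency prices of two assets are recorded at different times and with errors, and either feature can bias the realized covariance. Hayashi and Yoshida \cite{HY05} dealt with the first by summing products of returns over all pairs of overlapping intervals. The second is handled by smoothing, for instance by realized kernels \cite{BNHLS08} or by pre-averaging \cite{PV09,JLMPV09}. Christensen, Kinnebrock and Podolskij \cite{CKP10} combined the two ideas in the pre-averaged Hayashi-Yoshida estimator, whose limit distribution was found in \cite{CPV13} for a class of exogenous sampling designs.

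Koike \cite{K1} applied this estimator to data synchronized by the refresh times of \cite{BNHLS11}. His Theorem 3.1 is a stable central limit theorem in which both the sampling times and the noise may depend on the prices. The proof follows \cite{HY11}. It splits the error into four martingales, simplifies their brackets by means of a strong predictability condition and H\"older-type bounds, and evaluates nineteen double sums. Separate arguments treat the drift and the orthogonality conditions of Jacod's theorem \cite{J97}. In \cite{K2}, strong predictability is traded for convergence rates and H\"older-type bounds on the conditional durations. The later papers \cite{K3,K4} concern a different estimator and have no endogenous noise.

Here we prove the theorem of \cite{K1} by a more direct route, based on three observations. Let $b_n$ be the typical distance between sampling times.
\begin{enumerate}[(1)]
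\item The estimator is a bilinear form in one four-dimensional sequence, with a deterministic band kernel. The errors in this description, due to the edges and to nonsynchronicity, are all bounded by one modulus of continuity.
\item The leading term is a martingale $\sum_qL_q^*\mu_q$, where $L_q$ is a moving average over about $b_n^{-1/2}$ indices. The durations already average out over $b_n^{-1/4}$ indices, and on that scale $L_q$ hardly moves. Their dependence on $L_q$ is therefore irrelevant, and a single law of large numbers (Lemma \ref{lln}) gives the variance and removes the drift.
\item This works for every square-integrable drift. So the argument can be repeated under an equivalent measure, which gives stability with no orthogonality condition to check.
\end{enumerate}

Several ingredients are borrowed. The kernel functions, and the description of the endogenous noise as a stochastic integral, are those of \cite{K1}; see also \cite{CPV13}. The link between pre-averaging and kernel estimators is known from \cite{JLMPV09,CKP10}. That interpolation and endogenous times need not affect the limit in the presence of noise was shown in \cite{B12,BM,K2}. Martingale laws of large numbers for durations appear in \cite{HJY11}, and the reduction to finitely many noise variables in \cite{JLMPV09}. Obtaining stability from the weak convergence of the integrands to zero is the idea of Rootz\'en \cite{R80}. Its interplay with changes of measure is classical \cite{AE78}, and is used in the opposite direction, to remove a drift, in \cite{MZ09}. We use no result of these papers. Besides the standard martingale inequalities, we need only Girsanov's theorem and a tightness criterion, both stated where they are applied.

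Our hypotheses are weaker than those of \cite{K1} (Remark \ref{compare}), once a measurability assumption used in the proof there is made explicit. The statement with endogenous noise is false without some such assumption (Remark \ref{necessary}).

Section \ref{setting} describes the model and the estimator, and Section \ref{main} states the theorem. Section \ref{stable} proves it from five lemmas, which are established in Sections \ref{pfsampling}--\ref{pfalgebra}.

\section{The setting}\label{setting}

Let $X,Y,Z^X,Z^Y$ be continuous semimartingales on a stochastic basis $(\Omega^{(0)},\F^{(0)},\mathbf F^{(0)}=(\F^{(0)}_t),P^{(0)})$. For each $t$, let $Q_t(\omega^{(0)},\dd z)$ be a centered probability kernel into $\mathbb R^2$. Given $\F^{(0)}$, the variables $\epsilon_t=(\epsilon^X_t,\epsilon^Y_t)$, $t\ge0$, are independent with laws $Q_t$. We denote the resulting probability by $P$. The noise will be evaluated at stopping times. For this to make sense, $Q$ is understood to be progressively measurable, as is made explicit in \cite{K3,K4}, and $\F$ is the $\sigma$-field generated by $\F^{(0)}$ and the variables $\epsilon_s$ for finite $\F^{(0)}$-measurable times $s$. Expectations are iterated integrals, the noise being integrated first.

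Let $b_n\to0$ be positive numbers. For each $n$, the sampling times $(S^i)_{i\ge0}$ and $(T^j)_{j\ge0}$ are finite $\mathbf F^{(0)}$-stopping times increasing strictly to infinity. We put $S^{-1}=T^{-1}=0$ and
\[
r_n(t)=\sup_{i\ge0}(S^i\wedge t-S^{i-1}\wedge t)\vee\sup_{j\ge0}(T^j\wedge t-T^{j-1}\wedge t).
\]
The data are $\mathsf X_{S^i}=X_{S^i}+U^X_{S^i}$ and $\mathsf Y_{T^j}=Y_{T^j}+U^Y_{T^j}$, where
\[
U^X_{S^i}=b_n^{-1/2}(Z^X_{S^i}-Z^X_{S^{i-1}})+\epsilon^X_{S^i},\qquad
U^Y_{T^j}=b_n^{-1/2}(Z^Y_{T^j}-Z^Y_{T^{j-1}})+\epsilon^Y_{T^j}.
\]
The terms involving $Z^X$ and $Z^Y$ are called the endogenous noise.

\begin{Def}[Refresh times]
Put $\hS^{-1}=\hT^{-1}=0$, $\hS^0=S^0$, $\hT^0=T^0$ and, recursively,
\[
R^p=\hS^p\vee\hT^p,\qquad
\hS^{p+1}=\min\{S^i:S^i>R^p\},\qquad\hT^{p+1}=\min\{T^j:T^j>R^p\}\qquad(p\ge0).
\]
We also put $R^{-1}=0$ and $\Gamma^p=[R^{p-1},R^p)$.
\end{Def}

Choose integers $k_n$ with $k_n\sqrt{b_n}\to\theta\in(0,\infty)$. Let $g$ be continuous and piecewise $C^1$ on $[0,1]$, with a piecewise Lipschitz derivative, $g(0)=g(1)=0$ and $\psi_{HY}:=\int_0^1g\neq0$. Both $g$ and $g'$ are extended by zero.

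\begin{Def}[The estimator]
Let $\overline{\mathsf X}^i=\sum_{u=1}^{k_n-1}g(u/k_n)(\mathsf X_{\hS^{i+u}}-\mathsf X_{\hS^{i+u-1}})$, and define $\overline{\mathsf Y}^j$ likewise from $(\hT^p)$. Then
\[
\widehat{PHY}^n_t=\frac1{(\psi_{HY}k_n)^2}\sum_{\substack{i,j\ge0\\ \hS^{i+k_n}\vee\hT^{j+k_n}\le t}}
\overline{\mathsf X}^i\,\overline{\mathsf Y}^j\,1_{\{[\hS^i,\hS^{i+k_n})\cap[\hT^j,\hT^{j+k_n})\ne\emptyset\}}.
\]
\end{Def}

For $p\ge0$, let $\check I^p=[\check S^p,\hS^p)$ be the interval $[S^{i-1},S^i)$ with $S^i=\hS^p$, and define $\check J^p=[\check T^p,\hT^p)$ likewise. Let $\mathfrak I$ and $\mathfrak J$ be the indicator functions of $\bigcup_p\check I^p$ and $\bigcup_p\check J^p$, and put
\[
\Pi^p=|\check I^p\cap\check J^p|+|\check I^{p+1}\cap\check J^p|+|\check I^p\cap\check J^{p+1}|.
\]

\begin{prop}\label{geometry}
\begin{enumerate}[\normalfont(a)]
\item The intervals $[\hS^i,\hS^{i+k_n})$ and $[\hT^j,\hT^{j+k_n})$ meet if $|i-j|<k_n$, and are disjoint if $|i-j|>k_n$.
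\item $\Gamma^p$ is contained in $\check I^p$ or in $\check J^p$, and $\Pi^p=\int_{\Gamma^p}\mathfrak I_s\mathfrak J_s\dd s$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p\ge1$, both $\hS^p$ and $\hT^p$ lie in $(R^{p-1},R^p]$. This gives (a). The first claim in (b) holds because $\check S^p\vee\check T^p=R^{p-1}$. Since $\check I^q\subset[\hS^{q-1},\hS^q)$, only $\check I^p$ and $\check I^{p+1}$ can meet $\Gamma^p$, and similarly for $\check J$. The three intersections defining $\Pi^p$ lie in $\Gamma^p$, whereas $\check I^{p+1}\cap\check J^{p+1}\subset\Gamma^{p+1}$.
\end{proof}

\section{Main results}\label{main}

An asterisk denotes transposition. Write $\mathbf Z=(X,Z^X,Y,Z^Y)^*$ and $\Psi_t=\int zz^*Q_t(\dd z)$. The first two conditions concern the coefficients and the mesh.
\begin{enumerate}
\item[{[R]}] $\mathbf Z=\mathbf Z_0+\int_0^\cdot\beta_s\dd s+\mathbf M$, where $\int_0^t|\beta_s|^2\dd s<\infty$ for all $t$, and $\mathbf M$ is a continuous local martingale with $[\mathbf M]=\int_0^\cdot\Sigma_s\dd s$. The processes $\Sigma$ and $\Psi$ are c\`adl\`ag, and $\int|z|^8Q_t(\dd z)$ is locally bounded.
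\item[{[M]}] $r_n(t)=o_p(b_n^{9/10})$ for all $t$.
\end{enumerate}
The entries of $\Sigma$ are denoted by $[X]'$, $[X,Y]'$, and so on.

For each $n$, let $\mathbf H^n=(\mathcal H^n_t)$ be a filtration of $\F$. Let $d_p\ge0$ be random variables and $\sigma^p$ be $\mathbf H^n$-stopping times, all depending on $n$. Let $\alpha$ be a c\`adl\`ag $\mathbf F^{(0)}$-adapted process. We say that $(d_p)$ \textit{has conditional mean $\alpha$ along $(\sigma^p)$} if the following two properties hold.
\begin{enumerate}[(i)]
\item There are c\`adl\`ag processes $\alpha^n$, converging to $\alpha$ in probability for the Skorokhod topology, such that the number of $p\ge2$ with $E[d_p|\mathcal H^n_{\sigma^{p-1}}]\ne\alpha^n_{R^{p-1}}$ is $O_p(1)$.
\item For some $\rho>1$ and all $t$, $\max\{E[d_p^\rho|\mathcal H^n_{\sigma^{p-1}}]:p\ge2,\ R^{p-1}\le t\}=O_p(1)$.
\end{enumerate}
Our conditions on the durations are the following.
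\begin{enumerate}
\item[{[D1]}] $\hS^p$ and $\hT^p$, $p\ge1$, are $\mathbf H^n$-stopping times. The arrays $|\Gamma^p|/b_n$ and $1_{\{\hS^p=\hT^p\}}$ have conditional means $G$ and $\chi$ along $(R^p)$. Neither $G$ nor $G_-$ vanishes.
\item[{[D2]}] For large $n$, all $S^i$ and $T^j$ are stopping times of $\mathbf H^n$ and of the delayed filtration $\big(\F^{(0)}_{(t-b_n^{9/10})_+}\big)_{t\ge0}$. The arrays $|\check I^p|/b_n$, $|\check J^p|/b_n$ and $\Pi^p/b_n$ have conditional means $F^1$, $F^2$ and $F^{1*2}$ along $(\hS^p)$, $(\hT^p)$ and $(R^p)$ respectively.
\end{enumerate}
By (i) and [M] we have $G\ge0$, so $G$ is bounded away from zero on compact intervals.

Put $\psi_{f_1,f_2}(x)=\iint f_1(u)f_2(v)1_{\{|x+u-v|\le1\}}\dd u\,\dd v$ and
\[
\kappa=\int_{-2}^2\psi_{g,g}^2,\qquad\widetilde\kappa=\int_{-2}^2\psi_{g',g'}^2,\qquad\overline\kappa=\int_{-2}^2\psi_{g,g'}^2 .
\]
We write $\to^{d_s}$ for $\F$-stable convergence in law, and $\ucp$ for convergence in probability uniformly on compact time intervals.

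\begin{thm}\label{mainthm}
Assume $[\mathrm R]$, $[\mathrm M]$, $[\mathrm D1]$ and one of the following:
\begin{enumerate}[\normalfont(a)]
\item $Z^X=Z^Y=0$, in which case we put $F^1=F^2=F^{1*2}=0$;
\item $[\mathrm D2]$ holds.
\end{enumerate}
Then
\[
\Err^n:=b_n^{-1/4}\{\widehat{PHY}^n-[X,Y]\}\to^{d_s}\int_0^\cdot w_s\,\dd\widetilde W_s\qquad\text{in }\mathbb D(\mathbb R_+),
\]
where $\widetilde W$ is a standard Wiener process on an extension, independent of $\F$, and
\begin{align}
w^2=\psi_{HY}^{-4}\Big[&\theta\kappa\big\{[X]'[Y]'+([X,Y]')^2\big\}G
+\theta^{-3}\widetilde\kappa\big\{\overline\Psi^{11}\overline\Psi^{22}+(\overline\Psi^{12})^2\big\}G^{-1}\nonumber\\
&+\theta^{-1}\overline\kappa\big\{[X]'\overline\Psi^{22}+[Y]'\overline\Psi^{11}+2[X,Y]'\overline\Psi^{12}
-([Z^X,Y]'F^1-[X,Z^Y]'F^2)^2G^{-1}\big\}\Big],\label{avar}
\end{align}
with $\overline\Psi^{11}=\Psi^{11}+[Z^X]'F^1$, $\overline\Psi^{22}=\Psi^{22}+[Z^Y]'F^2$ and $\overline\Psi^{12}=\Psi^{12}\chi+[Z^X,Z^Y]'F^{1*2}$.
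\end{thm}

\begin{rmk}\label{compare}
The two cases contain parts (a) and (b) of \cite[Theorem 3.1]{K1}. In the labels of that paper, [A3], [A5] and [N] imply [R], [A4] implies [M], and [A1$'$](i)--(iii) imply [D1]. The conditional means in [D2] come from [A1$'$](ii), (iv) and (v), because $\Pi^p\le|\Gamma^p|$. The delay in [D2] is shorter than the delay $b_n^{\xi-1/2}$, $\xi<1$, in [A2]. We never use [A6], the quasi-left continuity of $\Psi$, or the H\"older-type inequalities in [A3], [A5] and [N]. In case (a) we do not use [A2].
\end{rmk}

\begin{rmk}\label{necessary}
In \cite{K1}, only the counting processes of $(R^p)$, $(\hS^p)$ and $(\hT^p)$ are declared to be $\mathbf H^n$-adapted. The proof of part (b) also treats the original sampling times as $\mathbf H^n$-stopping times (see Lemma 10.1 there), and we have written this into [D2]. It cannot simply be dropped. Let $T^j=jb_n$. Let the $S^i$ consist of $0$, the points $(j-\frac34)b_n$ and, if a fair $\F^{(0)}_0$-measurable coin shows heads, the points $(j-\frac14)b_n$, $j\ge1$. Take $X=Z^Y=0$, $\epsilon=0$, and independent Wiener processes $Y$ and $Z^X$. Then $\hS^p$ and $\hT^p$ are deterministic, and $w^2$ is a positive multiple of $F^1$. The choice $\mathbf H^n=\mathbf F^{(0)}$ gives $F^1=\frac12$ or $1$ according to the coin, while the trivial filtration would give $F^1=\frac34$. The two limits cannot both be correct.
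\end{rmk}

\section{Stable convergence of the estimation error}\label{stable}

From now on $n$ is large, and we drop it from $b_n$, $k_n$ and all arrays. Put
\[
r=b^{9/10},\qquad\Lambda=r/b=b^{-1/10},\qquad m=\lceil b^{-1/4}\rceil,\qquad\nu(t)=\min\{p\ge0:R^p>t\}.
\]
In case (a) we redefine $\mathfrak I=\mathfrak J=0$, so that the two cases can be treated together. The sign $\lesssim$ hides a nonrandom constant that depends neither on $n$ nor on the running indices, and $\|\cdot\|_s$ is the norm of $L^s(P)$.

We first turn the conditions on the durations into statements about paths.

\begin{Def}
Fix $\omega$. An array $(f_p)_{p\ge0}$ \textit{converges continuously} to a c\`adl\`ag function $f$ if $\max_{p\le\nu(t)}|f_p|=O(1)$ for all $t$ and, for all $s$ outside a countable set, $f_{p_n}\to f(s)$ whenever $R^{p_n}\to s$. An array $(a_p)_{p\ge0}$ has \textit{local mean} $\alpha$, written $a_p\rightsquigarrow\alpha$, if $\max_{p\le\nu(t)}|a_p|=O(\Lambda)$ for all $t$ and the averages $\bar a_p=m^{-1}\sum_{l=0}^{m-1}a_{p+l}$ converge continuously to $\alpha$.
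\end{Def}

\begin{lem}\label{transfer}
Fix $\omega$ such that $r_n(t)=o(r)$ for all $t$. Let $\Phi_p\ge0$, with $\Phi_p=0$ for $p<0$, and suppose that $b\sum_{p\le\nu(t)}\Phi_p\to\int_0^t\phi_s\dd s$ for all $t$.
\begin{enumerate}[\normalfont(a)]
\item If $0\le a_p\rightsquigarrow\alpha$, and $f_p$ lies between the infimum and the supremum of a c\`adl\`ag function $f$ on $[R^{p-1},R^p]$, then $f_pa_p\rightsquigarrow f\alpha$.
\item If $f_p$ converges continuously to $f$, then $b\sum_{p\le\nu(t)}\Phi_pf_p\to\int_0^t\phi f\,\dd s$ locally uniformly.
\item If $a_p\rightsquigarrow\alpha$ and
\begin{equation}\label{slow}
\frac{b\Lambda}{m}\sum_{l=0}^{m-1}\sum_{p\le\nu(t)}|\Phi_p-\Phi_{p-l}|\to0\qquad\text{for all }t,
\end{equation}
then $b\sum_{p\le\nu(t)}\Phi_pa_p\to\int_0^t\phi\alpha\,\dd s$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{lem}\label{sampling}
Every subsequence has a further subsequence along which the following holds almost surely. For all $t$, $r_n(t)=o(r)$ and $b\nu(t)\to\int_0^tG_s^{-1}\dd s$. Moreover $1_{\{\hS^p=\hT^p\}}\rightsquigarrow\chi$, and
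\[
\frac{|\Gamma^p|}b\rightsquigarrow G,\qquad
\frac1b\int_{\Gamma^p}\mathfrak I\,\dd s\rightsquigarrow F^1,\qquad
\frac1b\int_{\Gamma^p}\mathfrak J\,\dd s\rightsquigarrow F^2,\qquad
\frac1b\int_{\Gamma^p}\mathfrak I\mathfrak J\,\dd s\rightsquigarrow F^{1*2}.
\]
\end{lem}

Both lemmas are proved in Section \ref{pfsampling}. It suffices to prove the theorem along such a subsequence, so we fix one. The filtrations $\mathbf H^n$ and the conditional means will not be used again.

Next we localize. There are $\mathbf F^{(0)}$-stopping times $\tau_\ell\le\ell$, tending to infinity, such that $\Sigma$ and $\int|z|^8Q_t(\dd z)$ are bounded on $[0,\tau_\ell)$ and $\int_0^{\tau_\ell}(G_s^{-1}+|w_s^2|)\dd s\le\ell$. Fix $\ell$, write $\tau=\tau_\ell$, stop $\mathbf Z$ at $\tau$, and replace $\epsilon_t$ by $\epsilon_t1_{\{t<\tau\}}$. This leaves $\Err^n$ unchanged on $[0,\tau)$ and multiplies $\beta,\Sigma,\Psi,w^2$ by $1_{[0,\tau)}$. Hence it is enough to treat the stopped model. In it, $V_t:=\int_0^tw_s^2\dd s$ is bounded and $\|\beta\|^2:=\int_0^\infty|\beta_s|^2\dd s$ is finite.

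Put $n^*=\lceil(\ell+1)/b\rceil$ and $\upsilon_n=R^{n^*}\wedge\inf\{t:r_n(t)\ge r\}$. In case (b) let
\[
\mathfrak I^\circ_s=\sum_p1_{\{\check S^p\le s<\hS^p\le s+r\}},
\]
and define $\mathfrak J^\circ$ likewise. In case (a) let both be zero. The value $\mathfrak I^\circ_s$ is determined by the sampling times in $[0,s+r]$, so $\mathfrak I^\circ$ and $\mathfrak J^\circ$ are $\mathbf F^{(0)}$-adapted step processes. This is the only use of the delay in [D2]. By Lemma \ref{sampling}, almost surely for large $n$,
\begin{equation}\label{good}
\upsilon_n>\tau,\qquad\text{and}\qquad(\mathfrak I^\circ,\mathfrak J^\circ)=(\mathfrak I,\mathfrak J)\text{ on }[0,\tau].
\end{equation}
Let $D_s=1_{\{s\le\upsilon_n\}}\diag(1,\mathfrak I^\circ_s,1,\mathfrak J^\circ_s)$ and $\varepsilon_p=(0,\epsilon^X_{\hS^p},0,\epsilon^Y_{\hT^p})^*1_{\{p\le n^*\}}$, and define
\begin{gather*}
z_p=\int_{\Gamma^p}D_s\dd\mathbf Z_s+\sqrt b\,\varepsilon_p,\qquad
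\delta_p=\int_{\Gamma^p}D_s\beta_s\dd s,\qquad\mu_p=z_p-\delta_p,\\
C_p=\int_{\Gamma^p}D_s\Sigma_sD_s\dd s+bE[\varepsilon_p\varepsilon_p^*|\F^{(0)}].
\end{gather*}
These vanish for $p>n^*$, and we set them to zero for $p<0$.

Let $\G_p=\F^{(0)}_{R^p}\vee\sigma(\varepsilon_0,\dots,\varepsilon_p)$, and $\G_p=\F^{(0)}_0$ for $p<0$. Given $\F^{(0)}$, the $\varepsilon_p$ are independent and centered, and the law of $\varepsilon_p$ is $\F^{(0)}_{R^p}$-measurable. Thus conditioning an $\F^{(0)}$-measurable variable on $\G_p$ amounts to conditioning it on $\F^{(0)}_{R^p}$, and
\begin{equation}\label{mart}
E[\mu_p|\G_{p-1}]=0,\qquad E[\mu_p\mu_p^*|\G_{p-1}]=E[C_p|\G_{p-1}].
\end{equation}
By Proposition \ref{geometry}(b), $|\Gamma^p\cap[0,\upsilon_n]|\le r$. The Burkholder-Davis-Gundy and Schwarz inequalities therefore give
\begin{equation}\label{bounds}
|C_p|\lesssim r,\qquad\|\mu_p\|_8\lesssim\sqrt r,\qquad\sum_pE|\mu_p|^2\lesssim1,\qquad\sum_p|\delta_p|^2\le r\|\beta\|^2,
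\end{equation}
and, for uniformly bounded deterministic matrices $A_p$ and any $i$,
\begin{equation}\label{block}
\Big\|\max_{i\le j<i+2k}\Big|\sum_{p=i}^jA_p\mu_p\Big|\Big\|_8\lesssim\sqrt{kr}.
\end{equation}
By (\ref{good}) and Lemmas \ref{sampling} and \ref{transfer}(a), almost surely $C_p/b\rightsquigarrow c=\left(\begin{smallmatrix}\mathsf A&\mathsf C\\\mathsf C^*&\mathsf B\end{smallmatrix}\right)$ entrywise, where
\begin{gather*}
\mathsf A=\begin{pmatrix}[X]'G&[X,Z^X]'F^1\\ [X,Z^X]'F^1&\overline\Psi^{11}\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}[Y]'G&[Y,Z^Y]'F^2\\ [Y,Z^Y]'F^2&\overline\Psi^{22}\end{pmatrix},\\
\mathsf C=\begin{pmatrix}[X,Y]'G&[X,Z^Y]'F^2\\ [Z^X,Y]'F^1&\overline\Psi^{12}\end{pmatrix}.
\end{gather*}

We now introduce the kernel. For integers $u$ and $j$, put
\[
\gamma_u=\begin{pmatrix}g(\frac uk)\\ b^{-1/2}\{g(\frac uk)-g(\frac{u+1}k)\}\end{pmatrix},\qquad
K_j=\frac1{(\psi_{HY}k)^2}\sum_{|j+u-v|<k}\gamma_u\gamma_v^*,\qquad
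\K_j=\begin{pmatrix}0&K_j\\K_j&0\end{pmatrix}.
\]
The vectors $\gamma_u$ vanish unless $0\le u<k$. They are bounded, with total variation bounded in $n$, because $g'$ has bounded variation. It follows that
\begin{equation}\label{kernel}
|K_j|\lesssim1,\qquad|K_{j+1}-K_j|\lesssim k^{-1},\qquad K_{-j}=K_j^*,\qquad K_j=0\ \text{ for }|j|\ge2k.
\end{equation}
Since $\gamma_{\lfloor ku\rfloor}\to(g(u),-g'(u)/\theta)^*$ for almost all $u$, bounded convergence gives
\[
K_{\lfloor kx\rfloor}\to K(x):=\psi_{HY}^{-2}\begin{pmatrix}\psi_{g,g}&-\theta^{-1}\psi_{g,g'}\\-\theta^{-1}\psi_{g',g}&\theta^{-2}\psi_{g',g'}\end{pmatrix}(x).
\]
Let $\K(x)$ be the corresponding $4\times4$ matrix, and put
\[
L_q=b^{-1/4}\sum_{p<q}\K_{q-p}^*\mu_p,\qquad\Xi_s=\theta\int_0^2\K(x)^*c_s\K(x)\dd x.
\]
Then $L_q$ is $\G_{q-1}$-measurable and vanishes unless $0<q\le n^*+2k$. By (\ref{block}), $\|L_q\|_8\lesssim\sqrt\Lambda$.

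The next three lemmas are proved in Sections \ref{pfbilinear}, \ref{pflln} and \ref{pfalgebra}.

\begin{lem}\label{bilinear}
\begin{enumerate}[\normalfont(a)]
\item $\Err^n-b^{-1/4}\sum_{p<q\le\nu(\cdot)}z_p^*\K_{q-p}z_q\ucp0$.
\item Let $s_1,\dots,s_d$ be $\F^{(0)}$-measurable times that do not depend on $n$. If $\Err'^n$ is computed with $\epsilon_{s_1},\dots,\epsilon_{s_d}$ replaced by $0$, then $\Err^n-\Err'^n\ucp0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lln}
If $(a_q)$ is any random array with $a_q\rightsquigarrow\alpha$ almost surely, then
\[
b\sum_{q\le\nu(\cdot)}a_qL_q\ucp0,\qquad b\sum_{q\le\nu(\cdot)}a_qL_qL_q^*\ucp\int_0^\cdot\frac{\alpha_s\Xi_s}{G_s}\dd s.
\]
\end{lem}

\begin{lem}\label{algebra}
$\tr(c_s\Xi_s)/G_s=w_s^2$.
\end{lem}

\begin{prop}\label{approx}
Let $\zeta_q=L_q^*\mu_q$ and $M^n_t=\sum_{q\le\nu(t)}\zeta_q$. Then
\[
\Err^n-M^n\ucp0,\qquad\sum_{q\le\nu(\cdot)}E[\zeta_q^2|\G_{q-1}]\ucp V,\qquad\sum_qE[\zeta_q^4]\to0.
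\]
\end{prop}

\begin{proof}
First, $\sum_qE[\zeta_q^4]\lesssim n^*\Lambda^2r^2\lesssim b^{3/5}$. The same bound holds for the second moment of the martingale $\sum_qL_q^*(C_q-E[C_q|\G_{q-1}])L_q$. By (\ref{mart}) and Doob's inequality, the sum of the conditional variances may thus be replaced by $\sum_{q\le\nu(\cdot)}L_q^*C_qL_q$. This tends to $V$ by Lemma \ref{lln}, applied to the entries of $C_q/b$, and Lemma \ref{algebra}.

Let $L'_q=b^{-1/4}\sum_{p<q}\K_{q-p}^*\delta_p$. By Lemma \ref{bilinear}(a), it remains to show that the sums of $L_q'^*\mu_q$, $L_q'^*\delta_q$ and $L_q^*\delta_q$ over $q\le\nu(\cdot)$ tend to zero. Young's convolution inequality and (\ref{bounds}) give
\[
r\sum_q|L'_q|^2\lesssim b^{-1/2}k^2r^2\|\beta\|^2\lesssim b^{3/10}\|\beta\|^2\to0.
\]
This disposes of the first sum by Lenglart's inequality, and of the second by the Schwarz inequality.

For the third, suppose that $\beta$ is c\`adl\`ag. Then each entry of $\delta_q/b$ has a local mean, by Lemmas \ref{sampling} and \ref{transfer}(a), and Lemma \ref{lln} applies. This argument does not need $\beta$ to be adapted. In general, smoothing gives c\`adl\`ag processes $\beta'$, vanishing from $\tau$ on, with $\|\beta-\beta'\|$ arbitrarily small in probability. Replacing $\beta$ by $\beta'$ in $\delta_q$ changes the sum on $[0,t]$ by at most
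\[
\Big(\sum_{q\le\nu(t)}|L_q|^2|\Gamma^q|\Big)^{1/2}\|\beta-\beta'\|.
\]
The first factor is $O_p(1)$ by Lemma \ref{lln} with $a_q=|\Gamma^q|/b$.
\end{proof}

Fix times $t_j$ and real numbers $u_j$, finitely many of each, and put
\[
\langle u,\Err^n\rangle=\sum_ju_j\Err^n_{t_j},\qquad v=\sum_{j,l}u_ju_lV_{t_j\wedge t_l}.
\]
The variable $v$ is bounded and $\F^{(0)}$-measurable. The next proof is the classical exponential martingale argument (cf.~\cite[Chapter VIII]{JS}).

\begin{prop}\label{exponential}
The sequence $(\Err^n)$ is tight in $\mathbb D(\mathbb R_+)$, and $E[\exp(\ii\langle u,\Err^n\rangle+v/2)]\to1$.
\end{prop}

\begin{proof}
By Proposition \ref{approx} we may replace $\Err^n$ by $M^n$. Since $\{q\le\nu(t)\}=\{R^{q-1}\le t\}\in\G_{q-1}$, the process $M^n$ is a square-integrable martingale for $(\G_{\nu(t)})_{t\ge0}$. Its initial value tends to $0$, and its predictable quadratic variation tends to the continuous process $V$. Locally square-integrable martingales with tight initial values and C-tight predictable quadratic variations form a tight sequence \cite[Theorem VI-4.13]{JS}. This proves the first claim.

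We have $\langle u,M^n\rangle=\sum_q\eta_q$, with martingale differences $\eta_q=\zeta_q\sum_ju_j1_{\{q\le\nu(t_j)\}}$. Put $e_q=E[\eta_q^2|\G_{q-1}]$. Proposition \ref{approx} shows that, in probability,
\[
\sum_qe_q\to v,\qquad\max_qe_q\to0,\qquad\sum_qE[|\eta_q|^3|\G_{q-1}]\to0.
\]
Replace $\eta_q$ by $0$ from the first index at which $e_q>1$ or $\sum_{p\le q}e_p>\|v\|_\infty+1$. This rule is predictable, and it changes nothing with probability tending to one. Now $\varphi_q=E[e^{\ii\eta_q}|\G_{q-1}]$ satisfies $|\varphi_q|\ge1-e_q/2\ge e^{-e_q}$. So $\prod_q(e^{\ii\eta_q}/\varphi_q)$ is bounded uniformly in $n$ and has expectation $1$. By Taylor's formula, $\prod_q\varphi_q\to e^{-v/2}$ in probability. Bounded convergence completes the proof.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{mainthm}]
Given $\F$, the variable $\sum_ju_j\int_0^{t_j}w\,\dd\widetilde W$ is centered normal with variance $v$. In view of tightness, it suffices to show that
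\begin{equation}\label{goal}
E[\Theta e^{\ii\langle u,\Err^n\rangle}]\to E[\Theta e^{-v/2}]
\end{equation}
for every bounded $\F$-measurable $\Theta$.

Suppose first that $\Theta$ is $\F^{(0)}$-measurable, bounded, bounded below by a positive constant, and of mean one. Put $P'=\Theta\cdot P$ and $N_t=E[\Theta|\F^{(0)}_t]$. By Girsanov's theorem \cite[Theorem III-3.11]{JS}, $\mathbf M-\int_0^\cdot N_-^{-1}\dd\langle\mathbf M,N\rangle$ is a continuous $P'$-local martingale with the same quadratic variation as $\mathbf M$. Since $\Sigma$ is bounded, the Kunita-Watanabe inequality shows that $\langle\mathbf M,N\rangle$ has a density whose squared $L^2(\dd s)$-norm is at most a constant times $\langle N\rangle_\tau$. So the stopped model satisfies [R] under $P'$, with a new $\beta$ and the same $\Sigma$ and $Q$. The conclusions of Lemma \ref{sampling} hold almost surely under $P$, hence under $P'$. The stopping time properties are unaffected.

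Nothing else was used after Lemma \ref{sampling}. Proposition \ref{exponential} is therefore valid under $P'$, with the same $\Err^n$ and $v$:
\[
E[\Theta e^{\ii\langle u,\Err^n\rangle+v/2}]\to E[\Theta].
\]
By linearity this holds for all bounded $\F^{(0)}$-measurable $\Theta$. Replacing $\Theta$ by $\Theta e^{-v/2}$ gives (\ref{goal}) for these variables.

Next let $\Theta$ be a bounded function of $\omega^{(0)}$ and of finitely many noise variables $\epsilon_{s_1},\dots,\epsilon_{s_d}$. Given $\F^{(0)}$, it is independent of the process $\Err'^n$ in Lemma \ref{bilinear}(b). By that lemma, replacing $\Theta$ by $E[\Theta|\F^{(0)}]$ changes the left side of (\ref{goal}) by $o(1)$. It does not change the right side. Such $\Theta$ are dense in $L^1(\F)$, so (\ref{goal}) holds in general.
\end{proof}

\section{Proof of Lemmas \ref{transfer} and \ref{sampling}}\label{pfsampling}

\begin{proof}[\upshape\bfseries Proof of Lemma \ref{transfer}]
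(a) The average of $f_qa_q$ over $p\le q<p+m$ differs from $f(s)\bar a_p$ by at most $\bar a_p\sup|f-f(s)|$, where the supremum is over $[R^{p-1},R^{p+m-1}]$. For $p\le\nu(t)$ this interval has length at most $mr\to0$. The claim follows on taking for $s$ a continuity point of $f$.

(b) Let $H_n(t)=b\sum_{p\le\nu(t)}\Phi_p$ and $H(t)=\int_0^t\phi\,\dd s$. By monotonicity, $H_n\to H$ locally uniformly. With $p_n(y)=\min\{p:b\sum_{q\le p}\Phi_q>y\}$, the sum in question equals $\int_0^{H_n(t)}f_{p_n(y)}\dd y$. For all but countably many $y\in(0,H(\infty))$, the equation $H(s)=y$ has a unique solution $s(y)$, and $s(y)$ is not an exceptional point for $(f_p)$. For such $y$ we have $R^{p_n(y)}\to s(y)$, hence $f_{p_n(y)}\to f(s(y))$. By bounded convergence, the sum tends locally uniformly to $\int_0^{H(t)}f(s(y))\dd y=\int_0^t\phi f\,\dd s$.

(c) For any index $\nu$ and $0\le l<m$,
\[
\sum_{p\le\nu}\Phi_p(a_{p+l}-a_p)=\sum_{0\le p\le\nu}(\Phi_{p-l}-\Phi_p)a_p+\sum_{\nu-l<p\le\nu}\Phi_pa_{p+l}.
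\]
Moreover $\sum_{\nu-l<p\le\nu}\Phi_p=\sum_{p\le\nu}(\Phi_p-\Phi_{p-l})$. So, uniformly in $\nu\le\nu(t)$, the right side is $O(\Lambda)\sum_{p\le\nu(t)}|\Phi_p-\Phi_{p-l}|$. Averaging over $l$ and using (\ref{slow}), we may replace $a_p$ by $\bar a_p$. Then (b) applies.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Lemma \ref{sampling}]
Let $(d_p)$ be one of the arrays in [D1] or, in case (b), in [D2]. Let $\sigma^p,\alpha^n,\alpha,\rho$ be the associated objects, and put $\mathcal H_p=\mathcal H^n_{\sigma^p}$. For $p\ge2$, $d_p$ is $\mathcal H_p$-measurable. For $\Pi^p$ this holds because $\check I^{p+1}\cap\Gamma^p$ and $\check J^{p+1}\cap\Gamma^p$ are determined by the sampling times in $[0,R^p]$.

Put $e_0=e_1=0$ and $e_p=d_p\wedge\Lambda-E[d_p\wedge\Lambda|\mathcal H_{p-1}]$ for $p\ge2$. These are martingale differences bounded by $\Lambda$. Azuma's inequality \cite{Az67} gives $P(|\bar e_p|>\eta)\le2\exp(-\eta^2m/(2\Lambda^2))$. Since $m/\Lambda^2\ge b^{-1/20}$, we get $\max_{p\le b^{-2}}|\bar e_p|\to0$ in probability.

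Consider the indices $p\le\nu(t+1)$. By [M], with probability tending to one they all satisfy $d_p\le\Lambda$. Uniformly over those with $p\ge2$,
\[
0\le E[d_p-d_p\wedge\Lambda|\mathcal H_{p-1}]\le\Lambda^{1-\rho}E[d_p^\rho|\mathcal H_{p-1}]=o_p(1).
\]
The indices $0$ and $1$, together with the $O_p(1)$ exceptional indices in (i), contribute $O_p(\Lambda/m)=o_p(1)$ to any average. Consequently,
\begin{equation}\label{local}
\max_{p\le\nu(t)\wedge b^{-2}}\Big|\bar d_p-\frac1m\sum_{l=0}^{m-1}\alpha^n_{R^{p+l-1}}\Big|\to0\qquad\text{in probability}.
\end{equation}
Choose a subsequence along which (\ref{local}), $r_n(t)/r\to0$ and $\alpha^n\to\alpha$ hold almost surely, for all the arrays and all integers $t$. By Skorokhod convergence, the $\alpha^n$ are locally bounded uniformly in $n$, and $\alpha^n_{s_n}\to\alpha_s$ if $s_n\to s$ and $\alpha$ is continuous at $s$. Also $\liminf_n\inf_{[0,t]}\alpha^n\ge\inf_{[0,t+1]}\alpha$.

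Take $d_p=|\Gamma^p|/b$. Then, for large $n$, $\bar d_p$ is bounded away from zero on $p\le\nu(t)\wedge b^{-2}$. In this range, therefore, any $m$ consecutive intervals $\Gamma^p$ have total length at least a fixed multiple of $mb$. It follows that $\nu(t)\wedge b^{-2}=O(b^{-1})$, so the restriction $p\le b^{-2}$ in (\ref{local}) is eventually void. Thus $d_p\rightsquigarrow\alpha$ for each of the arrays.

Over any run of consecutive indices up to $\nu(t)$, the sums of $|\check I^p|$ and of $\int_{\Gamma^p}\mathfrak I\,\dd s$ differ by at most $2r$, and likewise for $\mathfrak J$. Since $\Lambda/m\to0$, this and Proposition \ref{geometry}(b) give all the stated local means.

Finally, for $d_p=|\Gamma^p|/b$ we have $b\sum_{p\le\nu(t)}\bar d_p=t+O(mr)$. Lemma \ref{transfer}(b), with $\Phi_p=\bar d_p$ and $f_p=1/\bar d_p$, yields $b\nu(t)\to\int_0^tG_s^{-1}\dd s$.
\end{proof}

\section{Proof of Lemma \ref{bilinear}}\label{pfbilinear}

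We work on the event (\ref{good}). Split $z_p$ into its first two coordinates $x_p$ and its last two coordinates $y_p$. Let $x'_p$ consist of the first two coordinates of $\int_{\hS^p}^{R^p}D\,\dd\mathbf Z$, and $y'_p$ of the last two coordinates of $\int_{\hT^p}^{R^p}D\,\dd\mathbf Z$. Both are zero for $p<0$. As $D$ is a step process, these integrals are finite sums of increments, and
\[
x_p-x'_p+x'_{p-1}=\big(X_{\hS^p}-X_{\hS^{p-1}},\ \sqrt b\,U^X_{\hS^p}\big)^*\qquad(p\ge0).
\]
Summation by parts in the noise gives
\begin{equation}\label{preav}
\overline{\mathsf X}^i=\sum_p\gamma_{p-i}^*(x_p-x'_p+x'_{p-1}),\qquad
\overline{\mathsf Y}^j=\sum_q\gamma_{q-j}^*(y_q-y'_q+y'_{q-1}).
\end{equation}

Let $\omega_n$ be the largest norm of a sum of at most $k$ consecutive terms of one of the sequences $x,x',y,y'$. The drift contributes at most $\sqrt{kr}\|\beta\|=O_p(b^{1/5})$. The martingale parts of all four sequences satisfy (\ref{block}), and every run of $k$ indices lies in one of $O(n^*/k)$ blocks of length $2k$. So their contribution has eighth moment $\lesssim(n^*/k)(kr)^4\lesssim b^{11/10}$. Hence
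\begin{equation}\label{modulus}
\omega_n^2=O_p(b^{11/40})=o_p(b^{1/4}).
\end{equation}

(a) Fix $t$ and write $\nu=\nu(t)$. For $i\in\mathbb Z$, put
\[
\mathsf x_i=\sum_{p\le\nu}\gamma_{p-i}^*x_p,\qquad
\mathsf x'_i=\sum_{p\le\nu}\gamma_{p-i}^*x'_p,\qquad
\widetilde{\mathsf x}_i=\mathsf x_i-\mathsf x'_i+\mathsf x'_{i-1},
\]
and define $\mathsf y_j,\mathsf y'_j,\widetilde{\mathsf y}_j$ likewise. All of them vanish unless the index lies in $(-k,\nu+1]$. By Abel summation and the bounded variation of $\gamma$, they are $\lesssim\omega_n$. By (\ref{preav}), $\widetilde{\mathsf x}_i=\overline{\mathsf X}^i$ and $\widetilde{\mathsf y}_i=\overline{\mathsf Y}^i$ for $0\le i\le\nu-k$.

By Proposition \ref{geometry}(a), the sum defining $\widehat{PHY}^n_t$ contains all pairs with $0\le i,j<\nu-k$ and $|i-j|<k$. It contains only pairs with $0\le i,j\le\nu-k$ and $|i-j|\le k$. So it differs from $\sum_{|i-j|<k}\widetilde{\mathsf x}_i\widetilde{\mathsf y}_j$ by $O(\nu+k^2)$ terms. Next, for each $j$,
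\[
\sum_{i:|i-j|<k}(\widetilde{\mathsf x}_i-\mathsf x_i)=\mathsf x'_{j-k}-\mathsf x'_{j+k-1}.
\]
Thus replacing $\widetilde{\mathsf x}$ by $\mathsf x$, and then $\widetilde{\mathsf y}$ by $\mathsf y$, costs $O(\nu+k)$ further terms. Every one of these terms is $\lesssim\omega_n^2$. Since $(\psi_{HY}k)^{-2}\sum_{|i-j|<k}\mathsf x_i\mathsf y_j=\sum_{p,q\le\nu}x_p^*K_{q-p}y_q$, we obtain
\[
\Big|\widehat{PHY}^n_t-\sum_{p,q\le\nu}x_p^*K_{q-p}y_q\Big|\lesssim(1+\nu/k^2)\,\omega_n^2=o_p(b^{1/4}),
\]
locally uniformly in $t$. As $K_{-j}=K_j^*$, the terms with $p\ne q$ add up to $\sum_{p<q\le\nu}z_p^*\K_{q-p}z_q$.

It remains to treat the diagonal. The second coordinates of the $\gamma_u$ sum to zero, so
\[
K_0=(\psi_{HY}k)^{-2}\Big(\sum_u\gamma_u\Big)\Big(\sum_u\gamma_u\Big)^*=\diag\big(1+O(k^{-1}),0\big).
\]
The diagonal is therefore $(1+O(k^{-1}))\sum_{p\le\nu}z_p^1z_p^3$, where superscripts denote coordinates. By (\ref{bounds}), replacing $z_p$ by $\mu_p$ costs $O_p(\sqrt r)$. By (\ref{mart}) and Doob's inequality, replacing $\mu_p^1\mu_p^3$ by $C_p^{13}$ costs $O_p(r\sqrt{n^*})=O_p(b^{2/5})$. Finally, $\sum_{p\le\nu}C_p^{13}=[X,Y]_{R^\nu}=[X,Y]_t+O(r)$. All these errors are $o_p(b^{1/4})$, locally uniformly in $t$.

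(b) A single noise variable enters at most $k$ of the $\overline{\mathsf X}^i$ and at most $k$ of the $\overline{\mathsf Y}^j$, with weights $O(k^{-1})$. Each of these occurs in at most $2k+1$ products. Removing $d$ noise variables thus changes $\widehat{PHY}^n$ uniformly by $O_p(k^{-1}(\omega_n+k^{-1}))=o_p(b^{1/4})$.\hfill$\Box$

\section{Proof of Lemma \ref{lln}}\label{pflln}

We begin with $a_q\equiv1$. Let $\Delta_q$ be either $L_q$ or
\[
L_qL_q^*-b^{-1/2}\sum_{p<q}\K_{q-p}^*C_p\K_{q-p}.
\]
In both cases $\Delta_q$ is $\G_q$-measurable and $\|\Delta_q\|_2\lesssim\Lambda$. By (\ref{mart}) and (\ref{kernel}), $E[\Delta_q|\G_{q-2k}]=0$. So along each residue class modulo $2k$, the $\Delta_q$ are martingale differences, $O(n^*/k)$ of which are nonzero. Doob's inequality gives
\[
\Big\|\max_l\Big|b\sum_{q\le l}\Delta_q\Big|\Big\|_2\lesssim bk\Lambda\sqrt{n^*/k}\lesssim b^{3/20}.
\]
Lemma \ref{transfer}(c), with $\Phi_p=1_{\{p\ge0\}}$, shows that $\sum_{p\le\nu(t)}C_p\to\int_0^tc_sG_s^{-1}\dd s$ locally uniformly. Omitting up to $2k$ terms changes this sum by $O(kr)=o(1)$. Hence, locally uniformly in $t$,
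\[
b\sum_{q\le\nu(t)}L_qL_q^*=\sqrt b\sum_{j=1}^{2k}\K_j^*\Big(\sum_{p\le\nu(t)-j}C_p\Big)\K_j+o_p(1)=\int_0^t\frac{\Xi_s}{G_s}\dd s+o_p(1).
\]
This proves the lemma for $a_q\equiv1$.

Now fix $\lambda_0\in\mathbb R$ and $\lambda\in\mathbb R^4$, and put $\Phi_q=(\lambda_0+\lambda^*L_q)^21_{\{q\ge0\}}$. We have just shown that $b\sum_{q\le\nu(\cdot)}\Phi_q\ucp\int_0^\cdot\phi\,\dd s$ with $\phi=(\lambda_0^2+\lambda^*\Xi\lambda)/G$. Let us check (\ref{slow}). By (\ref{kernel}), the sequence $A_j=\K_j1_{\{j>0\}}$ is bounded and has bounded total variation. Thus $\sum_j|A_j|^2\lesssim k$ and $\sum_j|A_j-A_{j-l}|^2\lesssim l$. The $\mu_p$ are orthogonal, so (\ref{bounds}) yields, for $0\le l<m$,
\[
b\sum_qE|L_q|^2\lesssim k\sqrt b\lesssim1,\qquad b\sum_qE|L_q-L_{q-l}|^2\lesssim m\sqrt b\lesssim b^{1/4}.
\]
Only $O(b^{-1})$ of the differences $\Phi_q-\Phi_{q-l}$ are nonzero, and the Schwarz inequality gives
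\[
b\Lambda\sum_qE|\Phi_q-\Phi_{q-l}|\lesssim\Lambda(bm+b^{1/8})\lesssim b^{1/40}.
\]
So the hypotheses of Lemma \ref{transfer}(c) hold in probability. Every subsequence then has a further subsequence along which they hold almost surely, and we conclude that
\[
b\sum_{q\le\nu(\cdot)}a_q(\lambda_0+\lambda^*L_q)^2\ucp\int_0^\cdot\frac{\alpha_s(\lambda_0^2+\lambda^*\Xi_s\lambda)}{G_s}\dd s.
\]
Polarization in $(\lambda_0,\lambda)$ gives both assertions.\hfill$\Box$

\section{Proof of Lemma \ref{algebra}}\label{pfalgebra}

Block multiplication gives
\[
\tr(c\,\K^*c\,\K)=\tr(K^*\mathsf AK\mathsf B)+\tr(K\mathsf AK^*\mathsf B)+2\tr(K^*\mathsf CK\mathsf C).
\]
Since $K(-x)=K(x)^*$, it follows that
\begin{equation}\label{trace}
\tr(c\,\Xi)=\theta\int_{-2}^2\big\{\tr(K^*\mathsf AK\mathsf B)+\tr(K^*\mathsf CK\mathsf C)\big\}\dd x.
\end{equation}
The function $h=\psi_{g,g}$ is even, of class $C^2$, and vanishes outside $[-2,2]$. Differentiation and integration by parts show that $\psi_{g,g'}=h'=-\psi_{g',g}$ and $\psi_{g',g'}=-h''$. Therefore
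\[
K=\psi_{HY}^{-2}\begin{pmatrix}h&-h'/\theta\\h'/\theta&-h''/\theta^2\end{pmatrix},
\]
where $\int h^2=\kappa$, $\int h''^2=\widetilde\kappa$, $\int h'^2=-\int hh''=\overline\kappa$ and $\int hh'=\int h'h''=0$. For any $2\times2$ matrices $\mathsf P$ and $\mathsf Q$, we obtain
\begin{align*}
\psi_{HY}^4\int_{-2}^2\tr(K^*\mathsf PK\mathsf Q)\dd x
={}&\kappa\mathsf P_{11}\mathsf Q_{11}+\theta^{-4}\widetilde\kappa\,\mathsf P_{22}\mathsf Q_{22}\\
&+\theta^{-2}\overline\kappa\big\{\mathsf P_{11}\mathsf Q_{22}+\mathsf P_{22}\mathsf Q_{11}-(\mathsf P_{12}-\mathsf P_{21})(\mathsf Q_{12}-\mathsf Q_{21})\big\}.
\end{align*}
Use this in (\ref{trace}) with $(\mathsf P,\mathsf Q)=(\mathsf A,\mathsf B)$, for which the last product vanishes, and with $(\mathsf P,\mathsf Q)=(\mathsf C,\mathsf C)$. Dividing by $G$ gives (\ref{avar}).\hfill$\Box$

\end{document}
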